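\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,titlesec}
\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Par}[subsection]{}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kt}{\mathsf{t}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Lan}{\operatorname{Lan}}
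\newcommand{\Mnd}{\mathrm{Mnd}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Alg}[1]{#1\textnormal{-Alg}}

\begin{document}

\title{\large\textbf{A short proof of the equivalence between enriched algebraic theories and monads for a system of arities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an eleutheric system of arities $\J\hookrightarrow\V$ in a symmetric monoidal closed category, a theorem of Lucyshyn-Wright identifies enriched $\J$-theories with $\J$-ary $\V$-monads on $\V$, compatibly with their algebras. We give a short proof under the original hypotheses, so that $\J$ may be large and $\V$ need be neither complete nor cocomplete. The hom-objects between the free algebras of a theory exist for formal reasons, and they form the Kleisli category of the required monad. One calculation shows that morphisms from a $\J$-ary monad to an arbitrary monad are the same as morphisms of the associated theories. Taking the second monad to be a double dualization monad identifies the algebras, and this leads to the existence and monadicity of the $\V$-category of algebras. The argument uses no change of universe, composition of profunctors, relative monad, or monadicity theorem. We also deduce the characterization of $\J$-algebraic $\V$-categories over $\V$.
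\end{abstract}

\section{Introduction}

A kind of algebraic structure can be described by its operations or by its free algebras. In 1963, Lawvere \cite{Law} organized the operations into a category, an \textit{algebraic theory}. Linton \cite{Lin} showed soon afterwards that, once infinite arities are admitted, theories carry the same information as monads on the category of sets. Theories enriched in a symmetric monoidal closed category $\V$ were studied by Dubuc \cite{DubSem}, who allowed every object of $\V$ as an arity, by Borceux and Day \cite{BD}, who allowed the finite copowers of the unit, and by Power \cite{Pow}, who allowed the finitely presentable objects.

Lucyshyn-Wright \cite{LW} brought these cases under one theorem, concerning a \textit{system of arities} $j:\J\hookrightarrow\V$ that satisfies a condition called \textit{eleutheric}. The theorem asserts that (i) the category of $\J$-theories is equivalent to the category of $\J$-ary $\V$-monads on $\V$ \cite[11.8]{LW}, and (ii) if $\V$ has equalizers, then the $\V$-category of algebras of each $\J$-theory exists and is equivalent over $\V$ to the Eilenberg--Moore $\V$-category of the corresponding monad, the normal algebras giving an isomorphism \cite[8.9, 11.14]{LW}.

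Under these hypotheses one cannot in general form functor $\V$-categories. The original proof of (i) enlarges $\V$ to a higher universe, describes theories as monads in a bicategory of profunctors, and constructs a monoidal equivalence between these profunctors and the $\J$-ary endofunctors. The proof of (ii) constructs a monad a second time, using another enlargement, a result on creation of colimits, and Beck's theorem, and then compares the two monads. We know of two other routes, both developed for more general arities. Lucyshyn-Wright and Parker \cite{LWP} obtain the equivalence from an idempotent structure--semantics adjunction, assuming equalizers and again enlarging $\V$; see \cite{BG} for the locally presentable case. Alternatively, one identifies theories with relative monads \cite{Ark,AM1}, extends these to monads as Altenkirch, Chapman and Uustalu do for ordinary categories \cite[\S4]{ACU}, and compares algebras by a nerve theorem \cite{AM2}.

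Here we prove (i) and (ii) (\ref{thm:equiv}, \ref{thm:alg}) with no intermediate structure between theories and monads. Every monad $\bS$ on $\V$ has a Kleisli theory $\kt(\bS)$, and there are three steps. First, the hom-objects \textit{out of a free algebra} exist in $\V$ itself, whether or not the $\V$-category of all algebras does. The free algebras of a theory therefore give an adjunction, and hence a monad with the given Kleisli theory (\ref{prop:free}). No monad law or coherence axiom has to be checked. Second, $\kt$ is bijective on morphisms $\TT\to\bS$ when $\TT$ is $\J$-ary and $\bS$ is \textit{arbitrary} (\ref{prop:mor}). This proves (i). Third, an algebra structure on an object $X$, of either kind, is a morphism into the double dualization monad of $X$ or into its theory. So the second step already matches the algebras, and (ii) needs only a comparison of hom-objects. Existence and monadicity come out as consequences. We then derive the characterization theorem of \cite{LW} (\ref{thm:char}), and an appendix recovers the other principal results of that paper. No result of \cite{LW} is assumed.

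The ingredients have precedents, and what we offer is the way of combining them. Free algebras are formed by Kan extension in \cite{BD,Pow} and \cite[\S8]{LW}, and the end of the proof of \ref{prop:free} is the Yoneda argument of \cite[11.13]{LW}. Lemma \ref{lem:ary} is a form of \cite[Theorem 5.29]{Ke} and \cite[7.9]{LW}. Proposition \ref{prop:mor} is an enriched counterpart, for theories, of the coreflection in \cite[Theorem 4.8]{ACU}. The description of algebras as morphisms of monads is due to Kock \cite{Kock} and was used by Kelly and Power \cite{KP} to study presentations; its analogue for $\J$-theories appears in \cite{LWc}.

\section{Background and notation}

\begin{Par}
Let $(\V,\otimes,I)$ be a symmetric monoidal closed category, regarded as a $\V$-category by means of its internal hom $[X,Y]$. No limits or colimits are presumed to exist in $\V$, and $\V$-categories may be large. The words \textit{functor}, \textit{natural}, \textit{adjunction}, \textit{monad} and \textit{colimit} have their enriched meanings \cite{Ke}, and Kan extensions are pointwise. We use expressions such as $a\circ Tf\circ g$, where $f$ and $g$ are variables ranging over hom-objects and each occurs once. Such an expression denotes the morphism out of the tensor product of those hom-objects that is built from composition and the action of $T$ on homs. Equations between expressions are thus equations between morphisms of $\V$.
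\end{Par}

\begin{Par}\label{par:nat}
For functors $A,B:\X\to\V$, we write $\Nat(A,B)$ for the end $\int_x[Ax,Bx]$ when it exists. Morphisms $Z\to\Nat(A,B)$ correspond to natural families $Z\otimes Ax\to Bx$. Any family of functors for which these ends exist pairwise forms a $\V$-category, on which evaluation at $x$ is a functor \cite[\S2.2]{Ke}. The colimit of $D:\B\to\C$ weighted by $W:\B^\op\to\V$ is defined by $\C(W\star D,C)\cong\Nat(W,\C(D-,C))$.

Given $D:\B\otimes\X\to\V$, write $D_b=D(b,-)$. Suppose that each $W\star D(-,x)$ exists, so that we have a \textbf{pointwise colimit} $W\star D:\X\to\V$. If $\Nat(D_b,B)$ exists for every $b$, then
\begin{equation}\label{eq:fub}
\Nat(W\star D,B)\;\cong\;\Nat\bigl(W,\Nat(D_{(-)},B)\bigr),
\end{equation}
naturally in any parameters, and either side exists if the other does. Indeed, both sides classify the families $Z\otimes Wb\otimes D(b,x)\to Bx$ that are natural in $b$ and $x$.
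\end{Par}

\begin{Par}\label{par:mnd}
Let $\TT=(T,\eta,\mu)$ and $\bS=(S,\eta',\mu')$ be monads on $\V$. A \textbf{morphism} $\TT\to\bS$ is a natural transformation $\alpha:T\Rightarrow S$ with $\alpha\cdot\eta=\eta'$ and $\alpha\cdot\mu=\mu'\cdot S\alpha\cdot\alpha T$. We write $\Mnd$ for the resulting category.

The \textbf{Kleisli} $\V$-category $\V_\TT$ has the objects of $\V$, homs $[X,TY]$, and composition $(f,g)\mapsto\mu\circ Tf\circ g$. The identity-on-objects functor $F_\TT:\V\to\V_\TT$ acts by $h\mapsto\eta\circ h$, and $\V_\TT(F_\TT-,F_\TT-)=[-,T-]$. If $\TT$ is induced by a left adjoint $F:\V\to\C$, then the adjunction isomorphisms $\V_\TT(X,Y)\cong\C(FX,FY)$ respect composition and identities and carry $F_\TT$ to $F$.

The hom-object between Eilenberg--Moore algebras $(X,a)$ and $(Y,b)$ is the equalizer of
\begin{equation}\label{eq:em}
[X,Y]\rightrightarrows[TX,Y],\qquad u\mapsto u\circ a,\qquad u\mapsto b\circ Tu.
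\end{equation}
When $\V$ has equalizers we thus obtain a $\V$-category $\V^\TT$ over $\V$ \cite[Ch.~II]{Dub}. A functor $G:\A\to\V$ is \textbf{monadic} (resp.\ \textbf{strictly monadic}) if it has a left adjoint and the comparison functor is an equivalence (resp.\ an isomorphism).
\end{Par}

For an object $X$ of $\V$, the functor $[-,X]:\V\to\V^\op$ is left adjoint to $[-,X]:\V^\op\to\V$. The induced monad $\DD_X=[[-,X],X]$ is the \textbf{double dualization monad} of $X$.

\begin{Lem}[Kock \cite{Kock}]\label{lem:kock}
For any monad $\TT$ on $\V$, algebra structures $a:TX\to X$ correspond bijectively to morphisms $\alpha:\TT\to\DD_X$, where $\alpha_Y$ is the transpose of the morphism $[Y,X]\to[TY,X]$ given by $f\mapsto a\circ Tf$.
\end{Lem}
\begin{proof}
By Yoneda, the formula gives a bijection between all morphisms $a$ and all natural transformations $\alpha$. Write $\mathrm{ev}_f$ for evaluation at $f\in[Y,X]$. The unit of $\DD_X$ is $y\mapsto(f\mapsto f(y))$, its multiplication is $\Psi\mapsto(f\mapsto\Psi(\mathrm{ev}_f))$, and $\mathrm{ev}_f\circ\alpha_Y=a\circ Tf$. So the two axioms for $\alpha$ transpose to
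\[
a\circ Tf\circ\eta_Y=f,\qquad a\circ Tf\circ\mu_Y=a\circ T(a\circ Tf).
\]
These follow from the algebra axioms by naturality of $\eta$ and $\mu$, and they reduce to those axioms at $f=1_X$.
\end{proof}

\section{Systems of arities and enriched algebraic theories}

The definitions in this section and the next are those of \cite{LW}.

\begin{Def}
A \textbf{system of arities} is a functor $j:\J\to\V$ that is fully faithful and strong symmetric monoidal. We fix one, and write as though $\J$ were a full subcategory containing $I$ and closed under $\otimes$. The letters $J,K,L$ denote objects of $\J$, and a $\J$-\textbf{cotensor} is a cotensor by such an object. A colimit in $\V$ is $\J$-\textbf{stable} if every $[K,-]$ preserves it. The \textbf{nerve} of an object $X$ of $\V$ is $NX=[j-,X]:\J^\op\to\V$.
\end{Def}

\begin{Lem}\label{lem:nerve}
\leavevmode
\begin{enumerate}
\item Evaluation exhibits each object $X$ as a $\J$-stable colimit $NX\star j$. In particular, $N$ induces isomorphisms $[X,Y]\cong\Nat(NX,NY)$.
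\item A functor $A:\J^\op\to\V$ preserves $\J$-cotensors iff it is isomorphic to a nerve, and in that case the canonical transformation $\kappa:A\Rightarrow N(AI)$ is invertible.
\end{enumerate}
\end{Lem}
\begin{proof}
1. By Yoneda, composition exhibits $[K,X]$ as $NX\star\J(K,-)$. For $K=I$ this says that $X=NX\star j$, and for general $K$ it says that $[K,-]$ preserves this colimit.

2. In $\J^\op$ the cotensor of $K$ by $J$ is $J\otimes K$, and nerves preserve it since $[J\otimes K,X]\cong[J,[K,X]]$. Conversely, $\kappa_J:AJ\to[J,AI]$ is by definition the comparison morphism for the cotensor $J$ of $I$, so it is invertible if $A$ preserves $\J$-cotensors.
\end{proof}

\begin{Def}
A $\J$-\textbf{theory} consists of a $\V$-category $\T$ and a functor $\tau:\J^\op\to\T$ that is the identity on objects and preserves $\J$-cotensors. Theories and the functors between them that commute with the functors $\tau$ form a category $\Th_\J$. A $\T$-\textbf{algebra} is a functor $A:\T\to\V$ preserving $\J$-cotensors, and its \textbf{carrier} is $|A|=AI$. If $\Nat(A,B)$ exists for all algebras $A$ and $B$, then the algebras form a $\V$-category $\Alg{\T}$, which lies over $\V$ by means of $|-|$.
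\end{Def}

\begin{Par}\label{par:crit}
Representable functors preserve and jointly reflect cotensors. Also, every $\J$-cotensor in a theory is, up to isomorphism, the image under $\tau$ of one in $\J^\op$. Hence \ref{lem:nerve} gives two criteria:
\begin{enumerate}
\item an identity-on-objects functor $\tau:\J^\op\to\T$ is a theory iff each $\T(J,\tau-)$ is isomorphic to a nerve;
\item a functor $A:\T\to\V$ on a theory is an algebra iff $A\tau$ is isomorphic to a nerve.
\end{enumerate}
Identify $[I,X]$ with $X$ in the definition of $NX$. An algebra $A$ is \textbf{normal} if $\kappa:A\tau\Rightarrow N|A|$ is the identity. Thus the normal algebras with carrier $X$ are precisely the functors $A:\T\to\V$ with $A\tau=NX$. Since $\tau$ is the identity on objects, we can transport any algebra along $\kappa$ to an isomorphic normal one. So the normal algebras form a $\V$-category $\Alg{\T}^!$ iff $\Alg{\T}$ exists, and the inclusion is then an equivalence over $\V$.
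\end{Par}

\begin{Def}
Let $\bS$ be any monad on $\V$. Its \textbf{Kleisli theory} $\kt(\bS)$ is the opposite of the full subcategory of $\V_\bS$ on the objects of $\J$, with $\tau$ given by $F_\bS$. Thus $\kt(\bS)(J,K)=[K,SJ]$ and $\kt(\bS)(J,\tau-)=N(SJ)$, so this is a theory by \ref{par:crit}. Sending a morphism of monads $\alpha$ to the family $[K,\alpha_J]$ gives a functor $\kt:\Mnd\to\Th_\J$.
\end{Def}

\section{Eleutheric systems of arities and $\J$-ary functors}

\begin{Def}
A weight is $\J$-\textbf{flat} if every colimit in $\V$ with that weight is $\J$-stable. The system $j$ is \textbf{eleutheric} if the colimit $NX\star P$ exists and is $\J$-stable for every object $X$ of $\V$ and every functor $P:\J\to\V$. A functor is $\J$-\textbf{ary} if it preserves all colimits weighted by nerves, that is, all left Kan extensions along $j$. The monads whose underlying functors are $\J$-ary form a full subcategory $\Mnd_\J$ of $\Mnd$.
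\end{Def}

From here until the appendix, we assume that $j$ is eleutheric.

\begin{Lem}\label{lem:ary}
For a functor $H:\V\to\C$, the following are equivalent:
\begin{enumerate}
\item $H$ is $\J$-ary.
\item $H$ preserves the colimits $X=NX\star j$; that is, the identity exhibits $H$ as $\Lan_j(Hj)$.
\item $H\cong\Lan_jP$ for some $P:\J\to\C$.
\item $H$ preserves all $\J$-stable colimits.
\end{enumerate}
\end{Lem}
\begin{proof}
Clearly $1\Rightarrow2\Rightarrow3$, and $4\Rightarrow1$ because $j$ is eleutheric. Assume 3, and let $X=W\star D$ be $\J$-stable. This means that $NX$ is the pointwise colimit $W\star ND$, so \eqref{eq:fub} gives
\[
\C(HX,C)\;\cong\;\Nat(NX,\C(P-,C))\;\cong\;\Nat(W,\C(HD-,C)).
\]
The first isomorphism is natural in $X$, so the composite is induced by the image under $H$ of the colimit cylinder.
\end{proof}

\begin{Par}\label{par:rules}
The identity on $\V$ is $\J$-ary, and so is any composite of $\J$-ary endofunctors. For a $\J$-ary functor $T:\V\to\V$, condition 2 of \ref{lem:ary} yields two rules.

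\textbf{Extension.} For any functor $S$, each natural transformation $Tj\Rightarrow Sj$ extends uniquely to a natural transformation $T\Rightarrow S$. This is the universal property of $\Lan_j$.

\textbf{Cancellation.} Let $u,v:Z\to[TX,Y]$. If $u\circ Tf\circ g=v\circ Tf\circ g$ for all $J,K$, with variables $f\in[J,X]$ and $g\in[K,TJ]$, then $u=v$. Indeed, for $K=I$ the hypothesis says that the transposes of $u$ and $v$ agree on the coprojections of the coend $Z\otimes TX=\int^JZ\otimes[J,X]\otimes TJ$.
\end{Par}

\section{Free $\T$-algebras and the monad of a theory}

\begin{Prop}\label{prop:free}
Every $\J$-theory $\T$ is isomorphic to $\kt(\TT)$ for some $\J$-ary monad $\TT$.
\end{Prop}
\begin{proof}
Put $P=\T(\tau-,I):\J\to\V$ and $T=\Lan_jP$. Then $T$ is $\J$-ary by \ref{lem:ary}. For each object $X$ of $\V$, form the pointwise colimit of representables
\[
FX:\T\to\V,\qquad (FX)K=NX\star\T(\tau-,K).
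\]
It is functorial in $X$, and $(FX)I=TX$. Since $\T$ is a theory and $NX\star P$ is $\J$-stable, we have $(FX)\tau K\cong NX\star[K,P-]\cong[K,TX]$, naturally in $K\in\J$. So $FX$ is an algebra, by \ref{par:crit}. For any algebra $A$, we obtain
\begin{equation}\label{eq:free}
\Nat(FX,A)\;\cong\;\Nat(NX,A\tau)\;\cong\;\Nat(NX,N|A|)\;\cong\;[X,|A|],
\end{equation}
naturally in $X$ and $A$. The first isomorphism is \eqref{eq:fub} together with Yoneda, and the others come from \ref{lem:nerve}. Read from right to left, \eqref{eq:free} shows that these ends exist.

Hence there is a $\V$-category $\K$ with the objects of $\V$ and with $\K(X,Y)=\Nat(FX,FY)$. By \eqref{eq:free}, the identity-on-objects functor $F:\V\to\K$ is left adjoint to evaluation at $I$. The induced monad $\TT$ has underlying functor $T$, and \ref{par:mnd} identifies $\V_\TT$ with $\K$ and $F_\TT$ with $F$.

Finally, $NJ$ is representable, so $FJ\cong\T(\tau J,-)$, naturally in $J\in\J$. Conjugating by these isomorphisms and using the Yoneda embedding, we get isomorphisms
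\[
\kt(\TT)(J,K)\;\cong\;\Nat(FK,FJ)\;\cong\;\Nat(\T(K,-),\T(J,-))\;\cong\;\T(J,K)
\]
that respect composition and identities. The naturality in $J\in\J$ just noted says that they commute with the functors from $\J^\op$.
\end{proof}

\section{Equivalence between $\J$-theories and $\J$-ary monads}

\begin{Prop}\label{prop:mor}
If $\TT$ is a $\J$-ary monad and $\bS$ is any monad on $\V$, then
\[
\kt:\Mnd(\TT,\bS)\longrightarrow\Th_\J(\kt(\TT),\kt(\bS))
\]
is a bijection.
\end{Prop}
\begin{proof}
A morphism of theories commutes with the functors from $\J^\op$, so its components $[K,TJ]\to[K,SJ]$ are natural in $J,K\in\J$. By \ref{lem:nerve} they have the form $[K,\alpha_J]$ for unique morphisms $\alpha_J:TJ\to SJ$. These are the components at $K=I$, so they are natural in $J$, and they extend uniquely to a natural transformation $\alpha:T\Rightarrow S$. It remains to show that $\alpha$ is a morphism of monads.

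Commutation with the functors from $\J^\op$ gives $\alpha_J\circ\eta_J=\eta'_J$. Preservation of the composite of $f\in[K,TJ]$ and $g\in[L,TK]$, followed by naturality of $\alpha$, gives
\begin{align*}
\alpha_J\circ\mu_J\circ Tf\circ g
&=\mu'_J\circ S(\alpha_J\circ f)\circ\alpha_K\circ g\\
&=\mu'_J\circ S\alpha_J\circ\alpha_{TJ}\circ Tf\circ g.
\end{align*}
By cancellation, $\alpha_J\circ\mu_J=\mu'_J\circ S\alpha_J\circ\alpha_{TJ}$. Thus both axioms hold at the objects of $\J$. They are equations between transformations out of the $\J$-ary functors $1_\V$ and $TT$, so they hold everywhere, by uniqueness of extensions.
\end{proof}

\begin{Thm}\label{thm:equiv}
For an eleutheric system of arities $j:\J\hookrightarrow\V$, the Kleisli theory construction is an equivalence of categories
\[
\kt:\Mnd_\J\xrightarrow{\;\simeq\;}\Th_\J.
\]
\end{Thm}
\begin{proof}
It is essentially surjective by \ref{prop:free} and fully faithful by \ref{prop:mor}.
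\end{proof}

\section{Algebras and monadicity}

\begin{Thm}\label{thm:alg}
Suppose that $j$ is eleutheric and $\V$ has equalizers. Let $\T$ be a $\J$-theory and $\TT$ a $\J$-ary monad with $\T\cong\kt(\TT)$. Then $\Alg{\T}$ exists, and
\[
\V^\TT\;\cong\;\Alg{\T}^!\;\simeq\;\Alg{\T}
\]
over $\V$. In particular, for every $\J$-theory $\T$, the carrier functor is monadic on $\Alg{\T}$ and strictly monadic on $\Alg{\T}^!$.
\end{Thm}
\begin{proof}
We may take $\T=\kt(\TT)$. Since $\DD_X$ is induced by the left adjoint $[-,X]:\V\to\V^\op$, \ref{par:mnd} shows that
\[
\kt(\DD_X)(J,K)\;\cong\;[[J,X],[K,X]],
\]
with composition as in $\V$ and with $\tau$ acting on homs as $NX$ does. So a morphism of theories $\T\to\kt(\DD_X)$ is the same as a functor $A:\T\to\V$ with $A\tau=NX$. By \ref{lem:kock} and \ref{prop:mor}, we therefore have bijections
\[
\{\TT\text{-algebras on }X\}\cong\Mnd(\TT,\DD_X)\cong\Th_\J(\T,\kt(\DD_X))\cong\{\text{normal }\T\text{-algebras on }X\}.
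\]
The normal algebra $A$ corresponding to $(X,a)$ sends $g\in\T(J,K)=[K,TJ]$ to the map $[J,X]\to[K,X]$ given by $f\mapsto a\circ Tf\circ g$.

Let $B$ correspond likewise to $(Y,b)$. By \ref{lem:nerve}, the families $Z\otimes AJ\to BJ$ that are natural in $J\in\J^\op$ are those of the form $f\mapsto u\circ f$, for a unique $u:Z\to[X,Y]$. Such a family is natural in $J\in\T$ iff
\[
u\circ a\circ Tf\circ g\;=\;b\circ T(u\circ f)\circ g
\]
for all $J$ and $K$. The right side is $b\circ Tu\circ Tf\circ g$, so by cancellation this holds iff $u\circ a=b\circ Tu$. Hence the equalizer of \eqref{eq:em} is an end $\Nat(A,B)$, and its inclusion into $[X,Y]$ is evaluation at $I$. In both $\V^\TT$ and $\Alg{\T}^!$, composition and identities are thus restricted from $\V$ along the same monomorphisms. So $\V^\TT\cong\Alg{\T}^!$ over $\V$. The remaining assertions follow from \ref{par:crit} and \ref{prop:free}.
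\end{proof}

This completes the proof of the statements (i) and (ii) of the introduction.

\section{Characterization theorem for $\J$-algebraic categories over $\V$}

Assume in this section that $\V$ has equalizers.

\begin{Def}
A functor $G:\A\to\V$ is $\J$-\textbf{algebraic} (resp.\ $\J$-\textbf{monadic}) if there is an equivalence from $\A$ to some $\Alg{\T}$ (resp.\ to $\V^\TT$ for some $\J$-ary $\TT$) that commutes up to isomorphism with the functors to $\V$.

A weighted diagram\footnote{As in \cite{LW}, conical diagrams are included. If $\V$ lacks the copowers needed to express them by weights, read $\Nat(W,-)$ as the conical limit; \eqref{eq:fub} and the arguments are unchanged.} $(W,D)$ in $\A$ is $G$-\textbf{relatively} $\J$-\textbf{stable} (resp.\ $G$-\textbf{absolute}) if $W\star GD$, should it exist, is $\J$-stable (resp.\ preserved by every functor). It is $\J$-\textbf{flat} if $W$ is. We say that $G$ \textbf{detects} the colimit of $(W,D)$ if $W\star D$ exists whenever $W\star GD$ does, \textbf{reflects} it if a cylinder on $(W,D)$ is a colimit whenever its image is, and \textbf{conditionally preserves} it if $G$ preserves $W\star D$ whenever both colimits exist.
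\end{Def}

\begin{Par}\label{par:beck}
We need two standard facts about arbitrary monads. The first is Beck's theorem \cite[II.2.1]{Dub}: a right adjoint $G:\A\to\V$ is monadic provided that it detects, reflects and preserves the conical coequalizers of those pairs whose images have split coequalizers.

The second is that $G:\V^\TT\to\V$ creates any colimit $C=W\star GD$ that is preserved by $T$ and $TT$. Indeed, the structure maps of $D$ induce the unique $c:TC\to C$ for which the colimit cylinder lifts, and the algebra axioms follow from the universal properties of $C$ and $TTC$. For an algebra $(Y,b)$, the pair $[C,Y]\rightrightarrows[TC,Y]$ is then the pair $\Nat(W,[GD-,Y])\rightrightarrows\Nat(W,[TGD-,Y])$. Its equalizer is $\Nat(W,\V^\TT(D-,(Y,b)))$, so $(C,c)=W\star D$.
\end{Par}

\begin{Thm}\label{thm:char}
The following conditions on a functor $G:\A\to\V$ are equivalent:
\begin{enumerate}
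\item $G$ is $\J$-algebraic.
\item $G$ is $\J$-monadic.
\item $G$ is a right adjoint that detects, reflects and conditionally preserves the colimits of $G$-relatively $\J$-stable diagrams.
\item $G$ is a right adjoint that detects, reflects and conditionally preserves the colimits of $\J$-flat diagrams and of $G$-absolute diagrams.
\item $G$ is monadic, and its monad conditionally preserves $\J$-flat colimits.
\end{enumerate}
\end{Thm}
\begin{proof}
Conditions 1 and 2 are equivalent by \ref{thm:equiv} and \ref{thm:alg}. For $2\Rightarrow3$ we may take $\A=\V^\TT$ with $\TT$ $\J$-ary. Then $T$ and $TT$ preserve $\J$-stable colimits by \ref{lem:ary}, so \ref{par:beck} applies. We have $3\Rightarrow4$ because the diagrams in 4 are $G$-relatively $\J$-stable. Given 4, Beck's theorem shows that $G$ is monadic, since split coequalizers are absolute. The rest of 5 follows because the left adjoint preserves colimits. Finally, nerves are $\J$-flat and all the colimits that they weight exist in $\V$, so the monad in 5 is $\J$-ary, and 2 holds.
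\end{proof}

\begin{Rem}
By \ref{lem:ary}, a $\J$-ary monad preserves $\J$-flat colimits outright. Together with the last step above, this also shows that a monad is $\J$-ary iff it conditionally preserves $\J$-flat colimits, which is \cite[12.3]{LW}.
\end{Rem}

\section{Appendix: Free cocompletion, profunctors, and extensible theories}

The proof above bypasses three results of \cite{LW}, namely 7.8, 10.5, and the non-eleutheric case of 8.9. We recover them here. The system $j$ is now arbitrary, and $\Phi$ denotes the class of nerves, regarded as weights.

\begin{Prop}
The system $j$ is eleutheric iff it is a free $\Phi$-cocompletion, that is, iff $\V$ has $\Phi$-colimits and, for each $\C$ with $\Phi$-colimits, restriction along $j$ is an equivalence from the category of $\J$-ary functors $\V\to\C$ to that of all functors $\J\to\C$.
\end{Prop}
\begin{proof}
Let $j$ be eleutheric. By \ref{lem:ary}, each $P:\J\to\C$ is isomorphic to the restriction of the $\J$-ary functor $\Lan_jP$. Restriction is fully faithful because every $\J$-ary $H$ is $\Lan_j(Hj)$. Conversely, if $j$ is a free $\Phi$-cocompletion, then $\J(K,-)\cong Hj$ for some $\J$-ary $H:\V\to\V$. Now $HX\cong NX\star\J(K,-)\cong[K,X]$, naturally in $X$, so $[K,-]$ preserves $\Phi$-colimits.
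\end{proof}

\begin{Prop}
Let $j$ be eleutheric. The profunctors $M:\J^\op\otimes\J\to\V$ that are isomorphic to $[j-,P-]$ for some $P:\J\to\V$ form a monoidal category under composition, and its category of monoids is isomorphic to $\Th_\J$.
\end{Prop}
\begin{proof}
The unit $\J(-,-)$ has this form. Composites exist and have this form because
\[
\int^K[L,PK]\otimes[K,QJ]\;\cong\;[L,(\Lan_jP)QJ].
\]
A monoid consists of natural families $e:\J(K,J)\to M(K,J)$ and $M(L,K)\otimes M(K,J)\to M(L,J)$ such that the second is associative and the actions of $\J$ on $M$ are given by multiplying with $e$. This is precisely a $\V$-category, with an identity-on-objects functor $e$ from $\J$, whose hom-functor restricts along $e$ to $M$. Morphisms of monoids are the functors commuting with $e$. By \ref{par:crit} and \ref{lem:nerve}, the opposite of such a $\V$-category is a theory iff $M$ has the stated form, and one can then take $P=M(I,-)$.
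\end{proof}

\begin{Prop}
Suppose that $\V$ has equalizers. Let $\T$ be an \textbf{extensible} theory, meaning that $T=\Lan_j\T(\tau-,I)$ exists and is preserved by each $[K,-]$. Then $T$ preserves $\J$-stable colimits and underlies a monad $\TT$ with $\V^\TT\cong\Alg{\T}^!\simeq\Alg{\T}$ over $\V$.
\end{Prop}
\begin{proof}
Put $P=\T(\tau-,I)$. The colimits $NX\star\T(\tau-,K)\cong NX\star[K,P-]\cong[K,TX]$ exist by hypothesis, so the construction in \ref{prop:free} gives a monad $\TT$ with $\kt(\TT)\cong\T$. The implication $3\Rightarrow4$ of \ref{lem:ary} uses no hypothesis on $j$, so $T$ preserves $\J$-stable colimits. These include $X=NX\star j$, by \ref{lem:nerve}, and $TX=NX\star Tj$, since $Tj\cong P$. Hence $1_\V$, $T$ and $TT$ are the left Kan extensions of their restrictions to $\J$. This is all that the proofs of \ref{prop:mor} and \ref{thm:alg} require of $\TT$.
\end{proof}

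\end{document}
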